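\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Stability of the cone-volume measure]
{Stability of the cone-volume measure via Minkowski's first inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hu and Ivaki: a smooth, strictly convex body whose cone-volume measure has almost constant density is, up to translation and scaling, $L^2$-close to the unit ball. The constant we obtain does not depend on the dimension.
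\end{abstract}
\maketitle

\section{Introduction}

Firey \cite{Fir74} established the uniqueness theorem below for origin-symmetric bodies. The symmetry assumption was removed by Gage \cite{Gag84} when $n=1$, by Andrews \cite{And99} when $n=2$, and by Choi and Daskalopoulos \cite{CD16,BCD17} when $n\geq 3$.

\begin{theorem}
The unit ball $B$ is the only smooth, strictly convex body in $\bbR^{n+1}$ whose Gauss curvature $\cK$ equals its support function $h$.
\end{theorem}

A quantitative version was found by Ivaki \cite{Iva22} in the symmetric case, and by Hu and Ivaki \cite[Thm.~1.1]{HI25} in general. We give a simpler proof of the latter result, with its dimensional constant $\gamma$ replaced by $1$. All integrals are taken over $\Sn$, the spherical Lebesgue measure is $\theta$, and $\fint$ denotes an average.

\begin{thm}\label{thm:stability}
Suppose $K\subset\bbR^{n+1}$ is a smooth, strictly convex body with $h>0$. Put $dV=(h/\cK)\,d\theta$ and
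\[
c=\frac{\int Dh\,dV}{\int dV},\qquad w=\fint h\,d\theta,\qquad \bar K=\frac{K-c}{w}.
\]
Then
\[
\delta_2(\bar K,B)\leq\left(\frac{\max \frac{h}{\cK}}{\min \frac{h}{\cK}}-1\right)^{\frac12}.
\]
\end{thm}

As in \cite{HI25}, the right-hand side need not be small, and no symmetry is assumed.

The proof in \cite{HI25} rests on an inequality of Ivaki and Milman \cite[Lem.~3.2]{IM23}. They derive it from Hilbert's spectral form of the Brunn--Minkowski inequality. This form is obtained from the local Alexandrov--Fenchel inequality for $C^2$ functions by means of mixed discriminants and the divergence structure of the Monge--Amp\`ere operator. Later work, such as \cite{Hu25,Raj26}, also starts from the spectral inequality.

Our argument needs none of these tools. We apply Minkowski's first inequality to $K$ and the convex hull of its image under $y\mapsto e^{\langle y,z\rangle}y$. The volume of this body is estimated in polar coordinates, and its support function by $t\leq e^{t-1}$. This gives an inequality between two explicit functions of $z\in\bbR^{n+1}$ (Lemma~\ref{lem:exp}), and the second derivative test at $z=0$ yields the Ivaki--Milman inequality. We then replace $V$ by $\theta$, an idea taken from \cite{HI25}. Finally, we use the Poincar\'e inequality on $\Sn$ to bound the right-hand side directly by the mean width. This removes the last step of \cite{HI25}, where the maximum of a support function is compared with its mean at a cost exponential in $n$.

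Expanding an inequality of Brunn--Minkowski type to second order to get a variance bound is a well-known method; see \cite{BL00,Col08}. The new ingredient here is the choice of the comparison body, for which no second variation of mixed volumes has to be computed.

\section{Background}

We write $D$ and $\Delta$ for the gradient and Laplacian of $\bbR^{n+1}$, and $\bar\nabla$ and $\bar\Delta$ for those of the round sphere $(\Sn,\bar g)$. A convex body $L$ has volume $|L|$ and support function
\[
h_L(x)=\max_{y\in L}\langle y,x\rangle,\qquad x\in\bbR^{n+1}.
\]
The distance in Theorem~\ref{thm:stability} is given by $\delta_2(L_1,L_2)^2=\fint(h_{L_1}-h_{L_2})^2\,d\theta$.

Let $K$ be smooth and strictly convex, meaning that $\partial K$ is smooth with positive Gauss curvature, and let the origin be an interior point of $K$. The function $h=h_K$ is $1$-homogeneous, and it is smooth and positive away from the origin. The inverse Gauss map is
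\[
X:\Sn\to\partial K,\qquad X(x)=Dh(x)=\bar\nabla h(x)+h(x)x.
\]
For $x\in\Sn$, the matrix $D^2h(x)$ annihilates $x$ and restricts on $x^\perp$ to the positive-definite form $\bar\nabla^2h+h\bar g$, whose determinant is $1/\cK$. In particular, $\Delta h=\bar\Delta h+nh>0$ on $\Sn$.

The cone-volume measure of $K$ is $\frac{1}{n+1}V$, and its total mass is $|K|$. Let $\mu=V/\int dV$, so that $c=\int X\,d\mu$. The map $(s,x)\mapsto sX(x)$ is a bijection from $(0,\infty)\times\Sn$ onto $\bbR^{n+1}\setminus\{0\}$ with Jacobian $s^nh/\cK$. Hence, for every positive $r\in C(\Sn)$,
\begin{equation}\label{eq:polar}
\big|\{sX(x):\ x\in\Sn,\ 0\leq s\leq r(x)\}\big|=|K|\int r^{n+1}\,d\mu.
\end{equation}

We use two classical inequalities. Minkowski's first inequality \cite[Thm.~7.2.1]{Sch14} states that $\frac{1}{n+1}\int (h_L/\cK)\,d\theta\geq |K|^{\frac{n}{n+1}}|L|^{\frac{1}{n+1}}$ for every convex body $L$; that is,
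\begin{equation}\label{eq:Minkowski}
\left(\frac{|L|}{|K|}\right)^{\frac{1}{n+1}}\leq\int\frac{h_L}{h}\,d\mu.
\end{equation}
The Poincar\'e inequality on the sphere states that, for $f\in C^1(\Sn)$,
\begin{equation}\label{eq:Poincare}
n\fint f^2\,d\theta-\fint|\bar\nabla f|^2\,d\theta\leq n\left(\fint f\,d\theta\right)^2.
\end{equation}

\section{Stability}

For $x\in\Sn$, put $\xi=\xi(x)=x/h(x)$.

\begin{lemma}\label{lem:exp}
For every $z\in\bbR^{n+1}$,
\begin{equation}\label{eq:exp}
\left(\int e^{(n+1)\langle X,z\rangle}\,d\mu\right)^{\frac{1}{n+1}}\leq\int e^{h(\xi+z)-1}\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be the convex hull of the compact set $\{e^{\langle y,z\rangle}y:\ y\in K\}$. It contains the segment from the origin to $e^{\langle X(x),z\rangle}X(x)$ for each $x\in\Sn$. By \eqref{eq:polar}, $L$ is a convex body with
\[
\frac{|L|}{|K|}\geq\int e^{(n+1)\langle X,z\rangle}\,d\mu.
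\]
Since $t\leq e^{t-1}$ for all $t\in\bbR$, we also have
\[
\frac{h_L(x)}{h(x)}=\max_{y\in K}e^{\langle y,z\rangle}\langle y,\xi\rangle\leq\max_{y\in K}e^{\langle y,\xi+z\rangle-1}=e^{h(\xi+z)-1}.
\]
Insert both bounds into \eqref{eq:Minkowski}.
\end{proof}

The inequality of Ivaki and Milman is now a matter of calculus.

\begin{prop}\label{prop:variance}
We have
\begin{equation}\label{eq:variance}
n\int|X-c|^2\,dV\leq\int h(\bar\Delta h+nh)\,dV.
\end{equation}
\end{prop}

\begin{proof}
Denote the left and right sides of \eqref{eq:exp} by $F(z)$ and $G(z)$. Both are smooth near $z=0$, because $\xi$ stays away from the origin. By homogeneity,
\[
h(\xi)=1,\qquad Dh(\xi)=X(x),\qquad \Delta h(\xi)=h(x)\,\Delta h(x).
\]
Thus $F(0)=G(0)=1$, and differentiating under the integral sign gives
\begin{align*}
\Delta F(0)&=(n+1)\int|X|^2\,d\mu-n|c|^2,\\
\Delta G(0)&=\int|X|^2\,d\mu+\int h(\bar\Delta h+nh)\,d\mu.
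\end{align*}
By Lemma~\ref{lem:exp}, $G-F$ has a minimum at $z=0$, so $\Delta F(0)\leq\Delta G(0)$. This is \eqref{eq:variance}, since $\int|X|^2\,d\mu-|c|^2=\int|X-c|^2\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $m$ and $M$ be the minimum and the maximum of $h/\cK$. Both integrands in \eqref{eq:variance} are non-negative, and $m\theta\leq V\leq M\theta$. Integrating by parts and using \eqref{eq:Poincare}, we find
\begin{equation}\label{eq:main}
\begin{aligned}
\frac{m}{M}\fint|X-c|^2\,d\theta&\leq\frac1n\fint h(\bar\Delta h+nh)\,d\theta\\
&=\fint\Big(h^2-\frac1n|\bar\nabla h|^2\Big)\,d\theta\leq w^2.
\end{aligned}
\end{equation}
The support function of $\bar K$ is $\bar h(x)=\langle X(x)-c,x\rangle/w$. Its average over $\Sn$ is $1$, and $|\bar h|\leq|X-c|/w$. Therefore
\[
\delta_2(\bar K,B)^2=\fint\bar h^2\,d\theta-1\leq\frac{M}{m}-1.\qedhere
\]
\end{proof}

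\begin{rem}
Since $|X-c|^2=w^2(\bar h^2+|\bar\nabla\bar h|^2)$, the estimate \eqref{eq:main} controls the gradient as well:
\[
\fint\big((\bar h-1)^2+|\bar\nabla\bar h|^2\big)\,d\theta\leq\frac{M}{m}-1.
\]
Applying \eqref{eq:Poincare} to $\bar h-1$ then improves the constant in Theorem~\ref{thm:stability} from $1$ to $1/\sqrt{n+1}$.
\end{rem}

\section{Uniqueness}

The uniqueness theorem quoted in the introduction was not used above, and it follows at once. If $\cK=h$, then $h>0$, and Theorem~\ref{thm:stability} shows that $K$ is a ball of radius $w$. Consequently $h=\cK=w^{-n}$ on $\Sn$. Since $w$ is the average of $h$, we get $w=1$ and $K=B$.

\end{document}
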